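# Calabi–Yau quantum projective three-spaces with twenty points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Six general quadratic relations in four variables have twenty common zeros in $\mathbb P^3\times\mathbb P^3$. We classify the Calabi–Yau quantum projective three-spaces whose relations share this property. They form exactly five irreducible families, for which we give generators and relations. More generally, we classify the Calabi–Yau quantum projective three-spaces whose point scheme meets the diagonal only in reduced isolated points. These fill out seven irreducible components of the moduli space. The algebras are not assumed to be deformations of the polynomial ring, nor to be noetherian or domains. The proof uses the squaring map of the Koszul dual algebra, which takes values in the Klein quadric, to reduce the problem to equations for $3\times3$ matrices.

## 1 Introduction

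By a *quantum $\mathbb P^3$* we mean a Koszul Artin–Schelter regular algebra over $\mathbb C$ with Hilbert series $(1-t)^{-4}$. Regular algebras of dimension three were classified in [1, 2], but the classification of quantum $\mathbb P^3$s remains open.

Pym [14] determined the Calabi–Yau quantum $\mathbb P^3$s that are deformations of the polynomial ring. They form six irreducible families, corresponding to the Poisson structures on $\mathbb P^3$. Many quantum $\mathbb P^3$s are not deformations of this kind, and numerous components of their moduli space are collected in [3]. Ingalls [11] has recently classified, by computer, those that are domains and whose Nakayama automorphism has distinct eigenvalues. The Calabi–Yau algebras, whose Nakayama automorphism is trivial, lie in one of the strata that his classification leaves open.

The basic invariant of a quantum $\mathbb P^3$ is its *point scheme* $\Gamma\subset\mathbb P^3\times\mathbb P^3$, the zero locus of its six relations. Van den Bergh observed that for general relations, $\Gamma$ consists of $\binom63=20$ distinct points. Vancliff and her collaborators have proposed that the classification should begin with algebras having this property; see the survey [17]. Examples are known [5, 6, 9], but none of them lies in the six families of [14], all of which have infinite point schemes. We carry out this classification in the Calabi–Yau case.

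**Theorem 1.1.** *The Calabi–Yau quantum $\mathbb P^3$s whose point scheme consists of twenty distinct points form exactly five irreducible families, namely the families $\mathsf D,\mathsf K,\mathsf Q,\mathsf C_+,\mathsf C_-$ of Table 1.*

We need much less than twenty points. A *commutative point* is a point of $\Gamma$ on the diagonal, or equivalently a point of the projective scheme of the abelianization. We call it *rigid* if it is a reduced isolated point of $\Gamma$. Let $\mathsf{CY}\subset \mathrm{Gr}(6,16)$ be the Zariski closure of the set of relation spaces of Calabi–Yau quantum $\mathbb P^3$s.

**Theorem 1.2.** *A Calabi–Yau quantum $\mathbb P^3$ all of whose commutative points are rigid is isomorphic to a member of one of the seven families in Table 1. Conversely, a very general member of each family is such an algebra. The closures of the $\mathrm{GL}(4,\mathbb C)$-orbits of these families are seven distinct irreducible components of $\mathsf{CY}$.*

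**Table 1.** The seven families and their general members.

| Type | Essential parameters | Commutative points | Point scheme | Relations | Description |
|---|---|---|---|---|---|
| $\mathsf R(1,3)$ | 7 | 8 | infinite | (11) | Central extensions |
| $\mathsf R(2,2)$ | 2 | 4 | infinite | (12) | Sklyanin algebras |
| $\mathsf D$ | 8 | 8 | 20 points | (13) | Algebras of closed self-dual two-forms, including the exotic Sklyanin algebras [6, 9] |
| $\mathsf K$ | 2 | 4 | 20 points | (14) | Deformations of special Sklyanin algebras |
| $\mathsf Q$ | 4 | 4 | 20 points | (15) | Algebras with one skew-symmetric relation |
| $\mathsf C_+,\ \mathsf C_-$ | 1 each | 0 | 20 points | (4) | $\mathsf C_-$ is a family from [5] |

Some of the other families may also occur, in different coordinates, in the list of [3]. The main assertion of the theorems is that Table 1 is complete. We do not obtain the classification of all Calabi–Yau quantum $\mathbb P^3$s: algebras with a non-rigid commutative point, which include the remaining four families of [14], are not treated. We also do not discuss the noetherian property.

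Deformation quantization is not available away from the polynomial ring, so we work directly with the superpotential. The degree-two part of the Koszul dual algebra is a six-dimensional orthogonal space, in which the square of every generator is a null vector. If there are no commutative points, squaring therefore defines a morphism $\mathbb P^3\to \mathrm{Gr}(2,4)$, and this morphism is essentially unique. If there is a rigid commutative point, it splits the orthogonal space into two isotropic halves, and the equations for the superpotential become vector algebra in three dimensions.

*Outline.* In Section 2 we express the Calabi–Yau condition as a pair of quadratic identities and give two criteria for regularity. We solve the identities in Section 3. In Section 4 we examine the seven families and complete the proofs.

## 2 Reduction to linear algebra

Throughout, $V$ has basis $x_0,\dots,x_3$ and $U=V^*$ has the dual basis $u_0,\dots,u_3$. We write $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$. Quadratic forms and constant two-forms on $U$ are identified with symmetric and skew-symmetric elements of $V\otimes V$.

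### 2.1 Cyclic products

A Koszul algebra $A=\mathsf TV/(R)$ with Hilbert series $(1-t)^{-4}$ is Calabi–Yau if and only if its Koszul dual $A^!$ is Frobenius, with a trace satisfying $\operatorname{tr}(xy)=(-1)^{|x||y|}\operatorname{tr}(yx)$; see [4] and [11, §2]. The multiplication $A^!_1\times A^!_1\to A^!_2$ is then a structure of the following kind.

**Definition 2.1.** Let $W$ be a six-dimensional space with a nondegenerate symmetric form. A *cyclic product* is a surjective linear map $U\otimes U\to W$, written $a\otimes b\mapsto ab$, such that $aU\neq0$ for $a\ne0$ and
$$\langle ab,cd\rangle=-\langle bc,da\rangle .$$

A cyclic product defines a quadratic algebra $A$, whose relation space $R$ is the image of $W^*$ in $V\otimes V$. Its point scheme is $\Gamma=\{(a,b):ab=0\}$, and its superpotential is $\Phi(a,b,c,d)=\langle ab,cd\rangle$. The superpotential defines a Frobenius algebra
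$$\Lambda=\mathbb C\oplus U\oplus W\oplus U^*\oplus\mathbb C,$$
which is a quotient of $A^!$. We must find the cyclic products for which $\Lambda=A^!$ and $A$ is Koszul.

If $A$ is a quantum $\mathbb P^3$, then there are no nonzero $x,y\in V$ with $xy,yx\in R$. Indeed, $xyxyx$ would be a nonzero element of $(A^!_5)^*$. In particular, $R$ contains no nonzero square $x^2$.

Write $ab=s(a,b)+\alpha(a,b)$ with $s$ symmetric and $\alpha$ skew-symmetric, and put $|w|^2=\langle w,w\rangle$.

**Lemma 2.2.** *The identity in Definition 2.1 is equivalent to the two identities*
$$|s(a,b)|^2+|\alpha(a,b)|^2=0, \tag{1}$$
$$\langle s(a,b),\alpha(c,d)\rangle+\langle s(a,c),\alpha(d,b)\rangle+\langle s(a,d),\alpha(b,c)\rangle=0. \tag{2}$$

*Proof.* Write $\langle ab,cd\rangle+\langle bc,da\rangle=F_++F_-$, where $F_-$ collects the terms that pair $s$ with $\alpha$. Under each of the exchanges $a\leftrightarrow c$ and $b\leftrightarrow d$, the tensor $F_+$ is even and $F_-$ is odd. So they must vanish separately. The tensor $F_+$ is determined by its values at $(a,b,a,b)$, which are twice the left side of (1).

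Let $G(a;b,c,d)$ be the left side of (2). It is alternating in $b,c,d$, and
$$F_-=G(a;b,c,d)-G(c;b,a,d).$$
So $G=0$ implies $F_-=0$. Conversely, if $F_-=0$, then $G$ is symmetric in $a,c$ and skew in $c,d$, and hence vanishes. ∎

Identity (2) says that the two-form $\langle a^2,\alpha(da,da)\rangle$ on $U$ is closed. Identity (1) gives $|a^2|^2=0$. Polarizing this and using (1) again, we get
$$|\alpha(a,b)|^2=-|s(a,b)|^2=\tfrac12\langle a^2,b^2\rangle. \tag{3}$$

### 2.2 Commutative points

A commutative point is represented by a nonzero $u\in U$ with $u^2=0$. By (3), the subspaces
$$S_u=s(u,U),\qquad A_u=\alpha(u,U)$$
are isotropic. By (2), the pairing
$$q_u(b,c)=\langle s(u,b),\alpha(u,c)\rangle$$
is a symmetric form on $U/\mathbb Cu$. It follows that
$$\langle ub,uc\rangle=2q_u(b,c),\qquad \langle bu,cu\rangle=-2q_u(b,c),\qquad \langle ub,cu\rangle=0 .$$

**Lemma 2.3.** *The point $u$ is rigid if and only if $q_u$ is nondegenerate, in which case $W=S_u\oplus A_u$. Among cyclic products whose commutative points are all rigid, the number of commutative points is locally constant.*

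*Proof.* The tangent space of $\Gamma$ at $(u,u)$ is the kernel of the map $(b,c)\mapsto bu+uc$ from $(U/\mathbb Cu)^2$ to $W$. Both spaces have dimension six, and the form on $W$ pulls back to $(-2q_u)\oplus 2q_u$. This proves the first statement.

If $u$ is rigid, a nearby cyclic product has exactly one zero $(a,b)$ near $(u,u)$. Since $\langle bx,ya\rangle=-\langle ab,xy\rangle=0$, the spaces $bU$ and $Ua$ are orthogonal. Each has dimension at least three, so $\dim bU=3$. Hence $bc=0$ for some $c$ near $u$. By uniqueness $(b,c)=(a,b)$, so this zero lies on the diagonal. ∎

We will use the two rulings of the quadric in $\mathbb P(W)$. Two maximal isotropic subspaces belong to the same ruling exactly when their intersection has odd dimension. Thus, at a rigid point, $S_u$ and $A_u$ belong to opposite rulings.

### 2.3 Two criteria for regularity

**Lemma 2.4.** *Consider an irreducible family of cyclic products. If the closure of its set of relation spaces contains that of a quantum $\mathbb P^3$, then a very general member defines a Calabi–Yau quantum $\mathbb P^3$.*

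*Proof.* The contractions of $\Phi$ span a four-dimensional subspace of $(R\otimes V)\cap(V\otimes R)$. So $\dim A_3\ge20$ on the closure of the family, with equality near the given quantum $\mathbb P^3$.

We apply Drinfeld's Koszul deformation principle [10], [13, Ch. 6]. It states that if $\dim A_1,\dim A_2,\dim A_3$ are constant near a Koszul fibre, then for each $n$, Koszulity up to degree $n$ and the dimensions up to degree $n$ persist on a Zariski neighbourhood of that fibre. So a very general member is Koszul, and $A^!$ has Hilbert series $(1+t)^4$. Therefore $A^!=\Lambda$. ∎

The second criterion is a case of the method of Koszul filtrations [7, 12].

**Lemma 2.5.** *Suppose that a cyclic product has a finite point scheme. Let $\mathcal F$ be a finite set of nonzero proper subspaces of $U$, at least one of dimension three. Suppose that each $H\in\mathcal F$ can be written as $H_0\oplus\mathbb Cb$, with $H_0\in\mathcal F\cup\{0\}$, in such a way that*
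$$H'=\{c\in U: bc\in H_0U\}$$
*belongs to $\mathcal F$ and $\dim H'=\dim H$. Then $A$ is a Calabi–Yau quantum $\mathbb P^3$.*

*Proof.* We have $\dim HU=\dim H_0U+4-\dim H$. So $\dim HU=3,5,6$ for $\dim H=1,2,3$, respectively.

The degree-three part of $\Lambda/H\Lambda$ is dual to $\{a:aH=0\}$. Since $\Gamma$ is finite, this space is zero if $\dim H\geq2$, and has dimension at most one if $\dim H=1$. Thus $H\mapsto H'$ is injective, hence bijective, on the one-dimensional members of $\mathcal F$, and for these the dimension is exactly one. We conclude that $\Lambda/H\Lambda$ has Hilbert series $(1+t)^{4-\dim H}$.

Adjoin $U$ to $\mathcal F$, with $U'=U$. Comparing Hilbert series, we see that the right exact sequences
$$0\to(\Lambda/H'\Lambda)(-1)\xrightarrow{\ b\ }\Lambda/H_0\Lambda\to\Lambda/H\Lambda\to0$$
are exact. By induction on $i$ and then on $\dim H$, the space $\operatorname{Tor}_i^\Lambda(\Lambda/H\Lambda,\mathbb C)$ is concentrated in degree $i$. The case $H=U$ says that $\Lambda$ is Koszul. In particular it is quadratic, so $\Lambda=A^!$. ∎

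In practice, $H'$ is the common kernel of the linear forms $r(b,\cdot)$, where $r$ runs over the relations with $r(H_0,\cdot)=0$.

## 3 Normal forms

In this section, $A$ is a Calabi–Yau quantum $\mathbb P^3$ all of whose commutative points are rigid.

### 3.1 Algebras with no commutative points

**Proposition 3.1.** *If $A$ has no commutative points, then in a suitable basis its relations are*
$$\begin{aligned}
x_0x_1&=i\,x_1x_0, &\qquad x_1^2&=x_3^2=[x_0,x_2],\\
x_2x_3&=\pm i\,x_3x_2, & x_0^2&=x_2^2=\gamma[x_1,x_3],
\end{aligned}\tag{4}$$
*where $i^2=-1$ and $\gamma\in\mathbb C^\times$.*

*Proof.* We first determine $s$. The map $a\mapsto a^2$ is a morphism from $\mathbb P^3$ to the quadric in $\mathbb P(W)$, which we identify with $\mathrm{Gr}(2,4)$. It corresponds to a rank-two quotient $\mathcal O^4\to\mathcal E$ with $c_1(\mathcal E)=2$. The kernel has rank two, so its third Chern class $4c_2(\mathcal E)-8$ vanishes. By [15], a globally generated rank-two bundle on $\mathbb P^3$ with $c_1=2$ is $\mathcal O\oplus\mathcal O(2)$, or $\mathcal O(1)^2$, or $\mathcal N(1)$ for a null-correlation bundle $\mathcal N$. Only the last has $c_2=2$.

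Thus $U$ carries a symplectic form $\omega$, and $\mathcal N$ has fibres $a^\perp/a$. The sections of $\mathcal N(1)$ are the maps $a\mapsto Xa$, where $X$ is a traceless $\omega$-self-adjoint endomorphism. These form a five-dimensional orthogonal space, with $XY+YX=2(X,Y)$. Our four sections are independent, since there is no nonconstant morphism $\mathbb P^3\to\mathbb P^2$. So they span a hyperplane $X_0^\perp$.

Suppose that $X_0a=0$ for some $a\neq0$. The sections vanishing at $a$ form a three-dimensional space, which is contained in $X_0^\perp$. Then $X_0^\perp$ does not generate $\mathcal E$ at $a$. Hence $X_0$ is invertible, and we may assume $X_0^2=1$.

Let $U_\pm$ be the eigenspaces of $X_0$, which are planes. The components of $s$ are the quadratic forms $\omega(Xa,Ya)$ with $X,Y\in X_0^\perp$. Since $\wedge^2X_0^\perp=\mathfrak{sp}(U_+)\oplus\mathfrak{sp}(U_-)$, we obtain
$$W=W_+\oplus W_-,\qquad W_\pm=\mathsf S^2U_\pm,\qquad s(U_+,U_-)=0,$$
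with $s$ equal to the natural product on each $U_\pm$. Since squares are null, $W_+\perp W_-$, and the form on $W_\pm$ is a nonzero multiple of the discriminant.

We now determine $\alpha$. Take bases $u_0,u_1$ of $U_+$ and $u_2,u_3$ of $U_-$, and let $p_{jk}$ be the Plücker coordinates on $\wedge^2U$. By (2), the vectors $h_+=\alpha(u_0,u_1)$ and $h_-=\alpha(u_2,u_3)$ lie in $W_+$ and $W_-$, respectively. By (3), the quadratic form $|\alpha|^2$ on $\wedge^2U$ is $c_+p_{01}^2+c_-p_{23}^2$ plus a multiple of the Plücker quadric, with $c_\pm\neq0$. That multiple vanishes because $h_+\perp h_-$. So $h_\pm$ are not null, and $\alpha(U_+,U_-)$ is isotropic and orthogonal to both of them.

Choose the bases so that $h_+$ and $h_-$ are multiples of $s(u_0,u_1)$ and $s(u_2,u_3)$. By (1), the multiples are $\pm i$. The components of the product along these two vectors give the relations
$$x_0x_1=\pm i\,x_1x_0,\qquad x_2x_3=\pm i\,x_3x_2 .$$
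For $d\in U_-$, identity (2) gives
$$\langle u_0^2,\alpha(u_1,d)\rangle=\langle s(u_0,u_1),\alpha(u_0,d)\rangle=0 .$$
Together with its three analogues, this shows that the other relations have the form
$$x_1^2=[x_0,\ell_0],\quad x_0^2=[x_1,\ell_1],\quad x_3^2=[x_2,\ell_2],\quad x_2^2=[x_3,\ell_3].$$
Here $\ell_0,\ell_1$ are linear in $x_2,x_3$, and $\ell_2,\ell_3$ are linear in $x_0,x_1$. All four are nonzero, since $R$ contains no squares.

The isotropy of $\alpha(U_+,U_-)$ says that the quadratic forms $(x_0\wedge\ell_0)(x_1\wedge\ell_1)$ and $(x_2\wedge\ell_2)(x_3\wedge\ell_3)$ on $\wedge^2U$ are proportional. By unique factorization, after renumbering, $\ell_0,\ell_1,\ell_2,\ell_3$ are multiples of $x_2,x_3,x_0,x_1$, respectively. Exchanging $0\leftrightarrow1$ and $2\leftrightarrow3$ if necessary, and rescaling the generators, we obtain (4). ∎

Conversely, the relations (4) always come from a cyclic product. Identity (2) holds by the computation above. Identity (1) holds once we choose the relative scale of the forms on $W_\pm$ to make $\alpha(U_+,U_-)$ isotropic.

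### 3.2 The normal form at a rigid point

From now on, let $u$ be a commutative point of $A$, and write $U=\mathbb Cu\oplus E$. Give $E$ the inner product $b\cdot c=q_u(b,c)$, an orthonormal basis $e_1,e_2,e_3$, and the associated cross product. Identify $E\oplus E$ with $W$ by $(x,y)\mapsto s(u,x)+\alpha(u,y)$, so that $|(x,y)|^2=2x\cdot y$.

For $M\in\operatorname{End}E$, put
$$N(b,c)=b\times Mc+c\times Mb,\qquad v=\sum_j e_j\times Me_j,\qquad S=M+M^{\mathsf T}-\operatorname{tr}M .$$
The map $M\mapsto(S,v)$ is an isomorphism onto the space of pairs consisting of a symmetric matrix and a vector. For a symmetric bilinear map $P:E\times E\to E$, define $B\in\operatorname{End}E$ by
$$a\cdot B(c\times d)=P(a,c)\cdot d-P(a,d)\cdot c. \tag{5}$$

**Proposition 3.2.** *The cyclic products for which $u$ is a rigid commutative point are exactly the products*
$$\begin{aligned}(a_0u+b)(c_0u+c)=\big(\,&a_0c+c_0b+P(b,c)+M^{\mathsf T}z,\\ &a_0c-c_0b+N(b,c)+Bz\,\big),\end{aligned} \tag{6}$$
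*where $z=b\times c$, and where $M$ and $P$ satisfy*
$$P(b,c)\cdot N(b,c)+M^{\mathsf T}z\cdot Bz=0, \tag{7}$$
$$a\cdot Sv+\sum_jP(a,e_j)\cdot Be_j=0 \tag{8}$$
*for all $a,b,c\in E$. Changing the complement $E$ by a linear form $\ell$ adds $\ell(b)c+\ell(c)b$ to $P(b,c)$ and $z\times\ell$ to $Bz$.*

*Proof.* For $b,c\in E$, write $s(b,c)=(P(b,c),N(b,c))$ and $\alpha(b,c)=(M^{\mathsf T}z,Bz)$, where for the moment $P,N,M,B$ are arbitrary.

Expand (1) in $a_0$ and $c_0$. The constant term is (7), and the remaining terms say that
$$c\cdot N(b,c)=-c\cdot M^{\mathsf T}(b\times c).$$
The stated formula for $N$ is the unique symmetric solution of this equation.

Now consider (2). For $a\in E$ and the triple $(u,c,d)$, it is (5). For $a=u$, it says that the inner product is symmetric and that $\operatorname{tr}B=0$, which follows from (5). For $a\in E$ and the triple $(e_1,e_2,e_3)$, it is (8), because
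$$\sum_jN(a,e_j)\cdot M^{\mathsf T}e_j=Ma\cdot v-a\cdot\sum_je_j\times M^2e_j=a\cdot Sv .$$
Here we used $\sum_je_j\times M^2e_j=(\operatorname{tr}M-M)v$. The last statement follows by substituting $b+\ell(b)u$ and $c+\ell(c)u$ into (6). ∎

The scheme of commutative points is given by
$$2a_0b+P(b,b)=0,\qquad b\times Mb=0. \tag{9}$$
By hypothesis it is finite and reduced. Setting $c=b$ in (7) gives
$$P(b,b)\cdot(b\times Mb)=0. \tag{10}$$
We distinguish three cases according to the largest dimension of an eigenspace of $M$.

### 3.3 The scalar case

**Proposition 3.3.** *Suppose that $M=\mu$ is a scalar. Then one of the following holds.*

1. *For a suitable complement $E$, we have $B=0$, and $P(b,b)$ is the gradient of a cubic form.*
2. *The relations are spanned by three quadratic forms $g_j$ and three two-forms $\omega_j$, where $\sum g_j\omega_j$ is closed and the span $L$ of the $\omega_j$ is not isotropic for the wedge product.*

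*Proof.* Here $N=0$. By (5), the condition $B=0$ says that $P(a,c)\cdot d$ is totally symmetric, so that $P(b,b)$ is a gradient. If $\mu\ne0$, then $B$ is skew by (7), and we can remove it by changing $E$.

If $\mu=0$, then $s$ and $\alpha$ take values in the first and second summands of $E\oplus E$, respectively. Their components are the $g_j$ and the $\omega_j$, and (2) says that $\sum g_j\omega_j$ is closed. Suppose that $L$ is isotropic. Then $L=x\wedge V$ for some $x\in V$, or $L=\wedge^2V'$ for some hyperplane $V'$. Contraction with $u$ is injective on $L$, so $L=x\wedge V$ with $x(u)\ne0$. The choice $E=\ker x$ then gives $B=0$. ∎

### 3.4 The case of one-dimensional eigenspaces

**Proposition 3.4.** *Suppose that all eigenspaces of $M$ are one-dimensional. Then, for a suitable choice of the commutative point $u$ and the complement $E$, we have $P=0$ and $Sv=0$.*

*Proof.* *Step 1: there are four commutative points.* The components of $b\times Mb$ vanish in codimension two. By the Hilbert–Burch theorem, their syzygies are generated by $b$ and $Mb$. So (10) gives $P(b,b)=\ell(b)b+\ell'(b)Mb$ for linear forms $\ell,\ell'$. By (9), the scheme of commutative points other than $u$ projects isomorphically onto the scheme of eigenlines of $M$. Since it is reduced, $M$ has distinct eigenvalues.

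Hence there are four commutative points, which we take as the basis $u_0,\dots,u_3$. By (6), $s$ is surjective. Put $s_{jk}=s(u_j,u_k)$ and $\alpha_{jk}=\alpha(u_j,u_k)$, and write $S_j,A_j$ for $S_{u_j},A_{u_j}$. The six vectors $s_{jk}$ with $j<k$ form a basis of $W$. Since each $S_j$ is isotropic, their only nonzero pairings are
$$c_1=\langle s_{01},s_{23}\rangle,\qquad c_2=\langle s_{02},s_{31}\rangle,\qquad c_3=\langle s_{03},s_{12}\rangle .$$
These are nonzero, and $c_1+c_2+c_3=0$ because squares are null.

Define $C_1,C_2,C_3$ in the same way, with $\alpha$ in place of $s$. The equation $F_+(u_0,u_1,u_2,u_3)=0$ and its cyclic permutations in $1,2,3$ give
$$C_1-C_3=c_2,\qquad C_2-C_1=c_3,\qquad C_3-C_2=c_1 .$$
In particular, the $C_j$ are distinct.

*Step 2: $\alpha$ is an isomorphism.* The $S_j$ meet pairwise in lines, so they lie in one ruling. By rigidity, the $A_j$ all lie in the other.

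Suppose that $C_1=0$. Then $\alpha_{02},\alpha_{31},\alpha_{03},\alpha_{12}$ span a nondegenerate four-dimensional space. The vectors $\alpha_{01}$ and $\alpha_{23}$ are nonzero, null and mutually orthogonal, and they lie in the orthogonal plane. So they are proportional. Then $\dim(A_0\cap A_2)=2$, a contradiction. By symmetry all the $C_j$ are nonzero, and $\alpha:\wedge^2U\to W$ is an isomorphism.

*Step 3: the spaces $A_j$.* Identify $W$ with $\wedge^2T$, where $T$ has basis $t_0,\dots,t_3$, so that $s_{jk}=y_{jk}\,t_j\wedge t_k$ with $y_{jk}=-y_{kj}\neq0$. Using the inner product, regard the $\alpha_{jk}$ as elements of $\wedge^2T^*$. Since $A_j$ pairs perfectly with $S_j=t_j\wedge T$, we have $A_j=\varphi_j\wedge T^*$ for a unique $\varphi_j$ with $\varphi_j(t_j)=1$. By Step 2, the $\varphi_j$ form a basis, and
$$\alpha_{jk}=a_{jk}\,\varphi_j\wedge\varphi_k,\qquad a_{jk}=a_{kj}\ne0 .$$
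The numbers $C_1,C_2,C_3$ are $a_{01}a_{23},\ a_{02}a_{13},\ a_{03}a_{12}$ times a common factor.

Let $h_{jk}=\varphi_k(t_j)$ and $D_{jk}=y_{jk}/a_{jk}$. For $j,l\ne k$ we compute
$$q_{u_k}(u_j,u_l)=a_{kj}a_{kl}\,D_{kj}\,(h_{jl}-h_{jk}h_{kl}).$$
The matrix in parentheses is a Schur complement of $h$. Its inverse is the corresponding principal submatrix of $\kappa=h^{-1}$. So the symmetry of $q_{u_k}$ is equivalent to
$$D_{kj}\kappa_{jl}=D_{kl}\kappa_{lj}\qquad(j,l\neq k).$$

If any of $\kappa_{01},\kappa_{10},\kappa_{23},\kappa_{32}$ is nonzero, comparing the two available values of $k$ gives $D_{02}D_{31}+D_{03}D_{12}=0$. This means that
$$0=c_2C_3+c_3C_2=(C_2-C_3)(C_2+C_3-C_1),$$
so $C_1=C_2+C_3$. Analogous statements hold for the other two partitions of $\{0,1,2,3\}$ into pairs. No two of the three resulting equations can hold together, because the $C_j$ are nonzero. After renumbering, $\kappa$ and $h$ are therefore block diagonal, with blocks $\{0,1\}$ and $\{2,3\}$. The symmetry of $q_{u_0}$ and $q_{u_2}$ now gives
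$$D_{02}h_{23}=D_{03}h_{32},\qquad D_{20}h_{01}=D_{21}h_{10}.$$

*Step 4: one block is diagonal.* Identity (2) for $(u_0,u_1,u_2,u_3)$ reads
$$0=h_{01}(y_{03}a_{12}h_{32}-y_{02}a_{13}h_{23})=h_{01}h_{23}D_{02}(a_{03}a_{12}-a_{02}a_{13}).$$
Since $C_2\ne C_3$, we may assume that $h_{01}=0$, and then $h_{10}=0$. Hence $\varphi_0$ vanishes on $t_1,t_2,t_3$, and $A_0$ is spanned by $s_{12},s_{13},s_{23}$.

Take $u=u_0$ and $E=\langle u_1,u_2,u_3\rangle$. Then $s(E,E)\subset A_u$, which says that $P=0$. Equation (8) becomes $Sv=0$. ∎

### 3.5 The case of a two-dimensional eigenspace

In this case $Mb=\mu b+(f\cdot b)e$ for some nonzero $e,f\in E$.

**Proposition 3.5.** *We have $\mu=0$ and $e\times f\neq0$. For a suitable complement $E$, we have $P(b,c)=(b\cdot Qc)\,e$, where $Q$ is a symmetric matrix such that*
$$Qf\in\mathbb Ce,\qquad Q(Qe\times e)=(e\cdot f)\,f\times e. \tag{$*$}$$

*Proof.* By (10), $P(b,b)$ is a syzygy of $b\times e$. These syzygies are generated by $b$ and $e$. So after changing $E$, we may assume that $P(b,c)=(b\cdot Qc)e$ with $Q$ symmetric. Put $\nu=\mu+e\cdot f$. Then
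$$Bz=Q(e\times z),\qquad v=f\times e,\qquad Sv=-\nu v,$$
and (7) and (8) become
$$M^{\mathsf T}z\cdot Q(e\times z)=0, \tag{7$'$}$$
$$Q(Qe\times e)=\nu\,f\times e. \tag{8$'$}$$

Choose a nonzero $b\in E$ with $f\cdot b=b\cdot Qb=0$. By (9), it is a commutative point, so it is rigid. From (6), for $c\in E$,
$$\begin{aligned}
s(b,u)&=(b,0), & s(b,c)&=\big((b\cdot Qc)e,\ (f\cdot c)\,b\times e\big),\\
\alpha(b,u)&=(0,-b), & \alpha(b,c)&=\big(M^{\mathsf T}z,\ Q(e\times z)\big).
\end{aligned}$$
Hence $S_b$ has basis $(b,0),(e,0),(0,b\times e)$, and it meets $S_u$ in a plane. So $S_b$ and $S_u$ lie in opposite rulings, and therefore so do $A_b$ and $A_u$. If $\alpha$ were injective, $A_b\cap A_u$ would be a line, which is impossible. Thus $\det M=\mu^2\nu$ vanishes.

*Suppose that $\mu\neq0$ and $\nu=0$.* Then $M^{\mathsf T}$ has kernel $\mathbb Cf$ and image $e^\perp$. We claim that the form $Q$ vanishes on $e^\perp$.

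First let $e\times f\neq0$. The vectors $(M^{\mathsf T}z,e\times z)$ fill a hyperplane in $e^\perp\oplus e^\perp$ that projects onto both factors. By (7′), the quadratic form $(x,y)\mapsto x\cdot Qy$ vanishes on this hyperplane. If $Q|_{e^\perp}$ had rank two, this form would be nondegenerate and could not vanish on a hyperplane. If it had rank one, the form would be $\lambda(x)\lambda(y)$, and neither factor vanishes on the hyperplane.

Now let $e\times f=0$. Then $e\cdot e\ne0$, and (7′) says that $Q|_{e^\perp}$ is a multiple of the inner product. If the multiple is nonzero, then $e\cdot b=b\cdot b=0$. So $u$ lies in the kernel of $q_b$, contradicting rigidity. This proves the claim.

Let $x\in V$ be the linear form $e\cdot(-)$, extended by $x(u)=0$, and let $x_0$ be the coordinate along $u$. By the claim, $Q=x\otimes\lambda+\lambda\otimes x$ for some linear form $\lambda$ on $E$. Put $y=x_0+(e\cdot e)\lambda$. Taking the inner product of the two components of (6) with $e$ gives the relations $\{y,x\}$ and $[y,x]$. Thus $xy,yx\in R$, which was excluded in Section 2.1.

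*Therefore $\mu=0$.* Now $M^{\mathsf T}z=(e\cdot z)f$, so (7′) and (8′) are the two conditions $(*)$. If $f$ were a multiple of $e$, then $Qe$ would be one too. The formulae above would then give $q_b(c,c')=0$ for all $c,c'\in E$, so $q_b$ would be degenerate. Hence $e\times f\ne0$. ∎

## 4 The seven components

Propositions 3.1 and 3.3–3.5 produce seven families of cyclic products. For each, we now check three things: it is irreducible, it satisfies the hypothesis of Lemma 2.4, and its general member has only rigid commutative points. For the last five families we also check that the general point scheme has twenty points.

The last two conditions are open, so one example suffices for each family. A point scheme with exactly twenty points is reduced by Bézout's theorem, so its commutative points are rigid. Below, $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$.

### 4.1 The $\mathsf R(1,3)$ component

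The first case of Proposition 3.3 gives the relations
$$[x_0,x_j]=0,\qquad \{x_0,x_j\}+\mu[x_k,x_l]+\partial_jF=0, \tag{11}$$
where $\mu\in\mathbb C$ and $F$ is a cubic form in $x_1,x_2,x_3$. This is the family of central extensions in [14]. For $\mu=1$ and $F=0$ it is the homogenized enveloping algebra of $\mathfrak{sl}_2$, which is a quantum $\mathbb P^3$.

For $F=\frac13\sum x_j^3$, the commutative points are $u+b$ with $b_j\in\{0,-2\}$. The associated forms $\sum(1+b_j)c_j^2$ are nondegenerate, so all eight points are rigid. The point scheme is always infinite, since setting $x_0=0$ leaves three equations on $\mathbb P^2\times\mathbb P^2$.

### 4.2 The $\mathsf R(2,2)$ component

This is the case $v=0$ of Proposition 3.4, in which $M$ is any symmetric matrix. A general $M$ is orthogonally diagonalizable, and the relations are
$$\{x_0,x_j\}+m_j[x_k,x_l]=0,\qquad [x_0,x_j]+(m_l-m_k)\{x_k,x_l\}=0. \tag{12}$$
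After rescaling the generators, this is the Sklyanin algebra with parameters $q_j=(m_l-m_k)/m_j$. It is a quantum $\mathbb P^3$ unless $(q_1,q_2,q_3)$ has one of the forms $(q_1,-1,1)$, $(1,q_2,-1)$ or $(-1,1,q_3)$. The point scheme of a general member contains an elliptic curve [16].

The commutative points of a general member are $u,e_1,e_2,e_3$. The form $q_{e_j}$ is diagonal with entries $-1$, $(m_k-m_j)m_l$ and $(m_l-m_j)m_k$, so these points are rigid.

### 4.3 The $\mathsf D$ component

Choose a three-dimensional subspace $L\subset\wedge^2V$ that is not isotropic, with basis $\omega_1,\omega_2,\omega_3$. Choose independent quadratic forms $g_1,g_2,g_3$ such that $\sum g_j\omega_j$ is closed. The relations are
$$\omega_1=\omega_2=\omega_3=0,\qquad g_1=g_2=g_3=0. \tag{13}$$
They satisfy (1) and (2), with $s=(g,0)$ and $\alpha=(0,\omega)$ in a hyperbolic space $\mathbb C^3\oplus\mathbb C^3$. A general $L$ is the space of self-dual two-forms for a conformal structure. The first three relations are then those of the self-duality algebra of Connes and Dubois-Violette [8].

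**Lemma 4.1.** *For every such $L$, the closed forms in $\mathsf S^2V\otimes L$ make up a space of dimension fifteen. Hence the family $\mathsf D$ is irreducible.*

*Proof.* Consider $d:\mathsf S^2V\otimes L\to V\otimes\wedge^3V$. The annihilator of its image consists of the $X\in\operatorname{End}V$ such that $\xi\wedge X\xi\in L^\perp$ for all $\xi\in V$. Since $L^\perp$ is not isotropic, its decomposable elements give at most a one-parameter family of lines in $\mathbb P(V)$. Such a family does not cover $\mathbb P(V)$. So $\xi\wedge X\xi=0$ for general $\xi$, and $X$ is a scalar. Thus $d$ has rank $15$, and its kernel has dimension $30-15$. ∎

For an example, put $q_j=(\kappa_l-\kappa_k)/\kappa_j$ with $\kappa_1,\kappa_2,\kappa_3$ general. The form
$$\sum_j\kappa_j(x_0x_j-x_kx_l)(dx_0\wedge dx_j-q_j\,dx_k\wedge dx_l)$$
is closed, and it gives the relations
$$[x_0,x_j]=q_j[x_k,x_l],\qquad \{x_0,x_j\}=\{x_k,x_l\}.$$
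This is the exotic Sklyanin algebra. By [6, 9], it is a quantum $\mathbb P^3$ whose point scheme consists of twenty points.

### 4.4 The $\mathsf K$ component

This is the case $v\neq0$ of Proposition 3.4. The pairs $(S,v)$ with $v\ne0$ and $Sv=0$ form a vector bundle over $E\smallsetminus\{0\}$, so the family is irreducible. For a general member, there is an orthonormal basis in which
$$M=\begin{pmatrix}m_1&-t&0\\t&m_2&0\\0&0&m_1+m_2\end{pmatrix}.$$
Put $K=\begin{pmatrix}t&-m_1\\m_2&t\end{pmatrix}$ and $\mathbf x=(x_1,x_2)^{\mathsf T}$. The relations become
$$\begin{aligned}
x_0\,\mathbf x&=(K\mathbf x)\,x_3, &\qquad x_0x_3&=-(K\mathbf x)\cdot\mathbf x,\\
\mathbf x\,x_0&=-x_3\,(K\mathbf x), & x_3x_0&=\mathbf x\cdot(K\mathbf x).
\end{aligned}\tag{14}$$
At $t=0$ we obtain the Sklyanin algebra with parameters $(1,-1,q_3)$. This is a quantum $\mathbb P^3$ for general $q_3$, so Lemma 2.4 applies.

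To count points, write them as $a=(a_0,\mathbf a,a_3)$ and $b=(b_0,\mathbf b,b_3)$. The equations are
$$a_0\mathbf b=b_3K\mathbf a,\quad b_0\mathbf a=-a_3K\mathbf b,\quad a_0b_3=-K\mathbf a\cdot\mathbf b,\quad a_3b_0=\mathbf a\cdot K\mathbf b .$$
Take $(m_1,m_2,t)=(1,4,2)$. If one of $\mathbf a,\mathbf b$ vanishes, then both do, and we get the two points $(u_0,u_0)$ and $(u_3,u_3)$. Otherwise $a_0=0\Leftrightarrow b_3=0$ and $a_3=0\Leftrightarrow b_0=0$, and there are four cases.

* If $a_0=a_3=0$, then $\mathbf b$ is orthogonal to $K\mathbf a$ and to $K^{\mathsf T}\mathbf a$. This gives two points.
* If $a_0\ne0=a_3$, scale so that $b_3=a_0$. Then $\mathbf b=K\mathbf a$, $\mathbf a\cdot K^2\mathbf a=0$ and $a_0^2=-|K\mathbf a|^2$. This gives four points.
* The case $a_0=0\ne a_3$ gives four points in the same way.
* If $a_0a_3\neq0$, then $\mathbf a$ is an eigenvector of $K^2$, and hence of $K$, with eigenvalue $k=2\pm2i$. Moreover $a_0^2=-k^2|\mathbf a|^2$ and $a_3^2=-|\mathbf a|^2$. This gives eight points.

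The total is twenty.

### 4.5 The $\mathsf Q$ component

This family is parametrized by the triples $(e,f,Q)$ with $e\times f\ne0$ that satisfy $(*)$.

**Lemma 4.2.** *The variety of such triples is irreducible.*

*Proof.* The condition $Qf\in\mathbb Ce$ defines a vector bundle of rank four over the space of pairs $(e,f)$. On this bundle, the vector
$$Q(Qe\times e)=e\times\operatorname{adj}(Q)e$$
is orthogonal to $e$ and $f$. So the second condition in $(*)$ is a single equation.

If $e\cdot f=0$, this equation fails for an invertible $Q$ with $Qf=e$. Hence no component of the hypersurface lies over $\{e\cdot f=0\}$.

If $e\cdot f\neq0$, write $Q=\lambda\,e\otimes e+Q_0$ with $Q_0f=0$, so that $\operatorname{adj}Q_0=\Delta\,f\otimes f$. The equation becomes $\Delta=-1$. Since $\Delta$ is the discriminant of the binary form $Q_0$, the fibres are irreducible of constant dimension. ∎

For a general member, we may take $e=e_3$ and $f=(1,0,\nu)$. The upper $2\times 2$ block of $Q$ is then $\nu(\xi\otimes\eta+\eta\otimes\xi)$, where $\xi=\xi_1x_1+\xi_2x_2$ and $\eta=\eta_1x_1+\eta_2x_2$ satisfy $\xi_1\eta_2-\xi_2\eta_1=1$. With $y=x_0-\xi_1\eta-\eta_1\xi$ and $\lambda=Q_{33}$, the relations are
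$$\begin{aligned}
\{x_0,x_1\}+[x_1,x_2]&=0, &\qquad [x_0,x_1]+\{x_1,x_2\}&=2\nu(\eta_1x_3\xi-\xi_1\eta x_3),\\
\{x_0,x_2\}&=0, & [x_0,x_2]-2x_1^2&=2\nu(\eta_2x_3\xi-\xi_2\eta x_3),\\
[y,x_3]&=0, & \{y,x_3\}+\lambda x_3^2&=-2\nu\,\xi\eta .
\end{aligned}\tag{15}$$

For our example we use the algebra
$$\begin{aligned}
x_0^2=x_1^2&=x_2^2+x_3^2, &\qquad x_2x_0&=-x_1x_2,\\
x_2x_3=x_3x_2&=[x_1,x_0], & x_3x_1&=x_0x_3 .
\end{aligned}\tag{16}$$
It comes from the cyclic product with superpotential
$$\begin{aligned}\Phi={}&\tfrac12\big\{x_0^2-x_1^2,\ \{x_2,x_3\}+2[x_0,x_1]\big\}+\big\{x_2x_0+x_1x_2,\ x_3x_1-x_0x_3\big\}\\&+\tfrac12\big\{[x_2,x_3],\ 2x_2^2+2x_3^2-x_0^2-x_1^2\big\}.\end{aligned}$$
Indeed, $\Phi$ expands to the alternating cyclic sum of
$$x_2x_0x_3x_1+x_0^2x_3x_2-x_1^2x_2x_3+x_0^3x_1+x_1^3x_0+x_2^3x_3-x_3^3x_2 .$$

Let $(a,b)$ be a zero of the relations (16). If $a_0b_0\ne0$, we may take $b=(a_1,a_0,-a_2,a_3)$. The remaining equations are
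$$a_2a_3=0,\qquad a_0^2=a_1^2,\qquad a_0a_1=a_3^2-a_2^2,$$
which give eight points. If $a_0b_0=0$, then $a_2b_2+a_3b_3=a_2b_3-a_3b_2=0$, and there are three cases.

* If $a_2=a_3=0$, we get $(u_0,u_2)$ and $(u_1,u_3)$.
* If $b_2=b_3=0$, we get $(u_2,u_1)$ and $(u_3,u_0)$.
* Otherwise we may take $a_2=b_2=1$ and $a_3=b_3=\pm i$. Then $(b_0,b_1)=(-a_1,a_0)$, $a_0a_1=0$ and $a_0^2+a_1^2=\mp i$. This gives eight points.

The total is twenty.

Now apply Lemma 2.5. Take the four coordinate points as the one-dimensional members of $\mathcal F$, together with the four subspaces $H=H_0\oplus\mathbb Cb$ below.

| $H_0$ | $b$ | $H'$ |
|---|---|---|
| $\langle u_3\rangle$ | $u_2$ | $\langle u_1,u_2\rangle$ |
| $\langle u_2\rangle$ | $u_1$ | $\langle u_2,u_3\rangle$ |
| $\langle u_2,u_3\rangle$ | $u_0$ | $\langle u_1,u_2,u_3\rangle$ |
| $\langle u_2,u_3\rangle$ | $u_1$ | $\langle u_0,u_2,u_3\rangle$ |

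Thus (16) is a Calabi–Yau quantum $\mathbb P^3$ with twenty points, four of which are commutative. Up to scale, its only skew-symmetric relation is $[x_2,x_3]$, so $s$ has rank five. The rank of $s$ is three in Section 3.3 and six in Section 3.4. So (16) falls under Proposition 3.5 and belongs to $\mathsf Q$.

### 4.6 The $\mathsf C_\pm$ components

These are the two families (4). For a zero $(a,b)$ of the relations, put $X=a_0b_0=a_2b_2$ and $Y=a_1b_1=a_3b_3$.

If $X=Y=0$, then $a_jb_k\cdot a_kb_j=0$ for all $j,k$, so the relations force $a_jb_k=0$ unless $j+k=3$. This gives the four points $(u_j,u_{3-j})$.

Otherwise the relations force all coordinates to be nonzero. With $t=a_0/a_2$ and $r=a_1/a_3$, they become
$$t^2=\pm r^2,\qquad \gamma(t-t^{-1})(r-r^{-1})=1,\qquad \frac YX=t-t^{-1}=\frac{i\,a_1^2}{a_0^2}.$$
For general $\gamma$ there are eight pairs $(t,r)$, and each gives two points. The total is again twenty.

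Lemma 2.5 applies with the points $\langle u_0\rangle$ and $\langle u_3\rangle$ and the following three subspaces.

| $H_0$ | $b$ | $H'$ |
|---|---|---|
| $\langle u_0\rangle$ | $u_1$ | $\langle u_0,u_2\rangle$ |
| $\langle u_0\rangle$ | $u_2$ | $\langle u_0,u_1\rangle$ |
| $\langle u_0,u_1\rangle$ | $u_2$ | $\langle u_0,u_1,u_2\rangle$ |

### 4.7 Proof of Theorems 1.1 and 1.2

The first assertion of Theorem 1.2 is the content of Section 3. The second follows from Sections 4.1–4.6 and Lemma 2.4. Rigidity of all commutative points is an open condition on $R$. So it remains to show that none of the seven orbit closures contains another.

Near a quantum $\mathbb P^3$, the superpotential is determined up to scale by $R$ and varies continuously with it. By Lemma 2.3, we need only compare families with the same number of commutative points.

*Eight points.* The rank of $\alpha$ is three on $\mathsf D$ and generically six on $\mathsf R(1,3)$. The point scheme is always infinite on $\mathsf R(1,3)$ and generically finite on $\mathsf D$. So neither closure contains the other.

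*Four points.* The rank of $s$ is at most five on $\mathsf Q$, and is generically six on $\mathsf R(2,2)$ and $\mathsf K$. So the closure of $\mathsf Q$ contains neither of these.

In the other direction, consider the condition that $P$ can be made zero at some commutative point. It is closed, and it holds on $\mathsf R(2,2)$ and $\mathsf K$. By (9), when there are finitely many commutative points, it forces the eigenspaces of $M$ to be one-dimensional, so that $s$ has rank six. Hence it fails for a very general member of $\mathsf Q$.

The family $\mathsf K$ has two essential parameters, so its orbit closure has dimension at most $17$. The Sklyanin algebras have two moduli and generically finite automorphism groups modulo scalars, so their orbit closure has dimension $17$. These two closures are different, because the general member of $\mathsf K$ has a finite point scheme. So neither contains the other.

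*No points.* In the proof of Proposition 3.1, the lines $\mathbb Cu_j$ are determined by the cyclic product, up to the permutations preserving both partitions $01|23$ and $02|13$. These permutations preserve the product of the two commutation factors in (4). That product, which equals $\mp1$, is therefore locally constant, and it separates $\mathsf C_+$ from $\mathsf C_-$.

This proves Theorem 1.2.

Finally, if a Calabi–Yau quantum $\mathbb P^3$ has twenty distinct points, then all its commutative points are rigid, so it appears in Table 1. It cannot lie in $\mathsf R(1,3)$ or $\mathsf R(2,2)$, whose point schemes are infinite. A general member of each of the other five families has twenty distinct points. This proves Theorem 1.1. ∎
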